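# The Minimum Number of Labels Achieving DNA Labeling Capacity, to Second Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *DNA labeling*, a molecule is observed only through the positions at which certain short patterns, the *labels*, occur in it. Let $s(q,m)$ be the least number of labels of length $m$ that achieve the full labeling capacity over an alphabet of size $q$. This is also the least number of edges whose removal makes the de Bruijn graph of dimension $d=m-1$ path unique. Hofmeister et al. showed that $s(q,m)/q^m$ tends to zero as $m$ grows. We prove that
$$s(q,m)=\frac{2q^m}{m+\log_q m+O(1)},$$
uniformly in $q\ge 2$. The logarithmic term cannot be attained with universal hitting sets. For fixed $d\ge3$ and $q\to\infty$, we show that the largest relative number of edges in a path unique subgraph tends to $\frac{d}{d+2}-O(d^{-4})$. This improves the recent bounds of Cao, Wei and Zhang.

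## I. Introduction

Fluorescent markers that bind to prescribed patterns make it possible to study a DNA molecule without sequencing it. Hanania et al. [1] modeled this process as a map from sequences to sequences, which records at each position the label that starts there, if any. For instance, the labels $\boldsymbol\alpha_1=AG$ and $\boldsymbol\alpha_2=CA$ turn $GCAGTCAT$ into $(0,2,1,0,0,2,0,0)$. The exponential growth rate of the number of outputs is the *labeling capacity*. It is at most $\log_2q$, and we write $s(q,m)$ for the least number of labels of length $m$ that attain this value.

Hofmeister, Gruica, Hanania, Bitar and Yaakobi [2] studied $s(q,m)$ through the identity $s(q,d+1)=q^{d+1}-\gamma(q,d)$. Here $\gamma(q,d)$ is the largest number of edges in a path unique subgraph of the $d$-dimensional de Bruijn graph. The case $d=1$ had been solved by Huang and Zhan [3]. The main asymptotic result of [2] is that $\gamma(q,d)/q^{d+1}\to1$ for fixed $q$. Its proof uses the universal hitting sets of [4] and gives $s(q,m)=O(q^m\ln m/m)$, while the counting bound in [2] shows that about $q^m/m$ labels are necessary. The smaller hitting sets that come from random minimizers [5] give $s(q,m)\le(2+o(1))q^m/m$.

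Cao, Wei and Zhang [6] recently considered the limit $\gamma_\infty(d):=\lim_{q\to\infty}\gamma(q,d)/q^{d+1}$. They proved that $0.448<\gamma_\infty(2)\le 5/9$ and that
$$\frac{d-1}{d+1}\le\gamma_\infty(d)\le\frac{d}{d+1}-\frac{3}{4d(d+1)}\qquad(d\ge3).$$
They also asked whether the lower bound can be raised by a term of order $d^{-2}$. In both regimes, the known bounds on the number of labels thus differ by a factor of about two.

We remove this factor and determine the next term as well. For all $q\geq 2$ and all $m$ larger than an absolute constant,
$$\frac{2q^m}{m+\log_qm+2}\le s(q,m)\le\frac{2q^m}{m+\log_qm-1}.\tag{1}$$
For large alphabets and $d\ge3$, we show that
$$\frac{d}{d+2}-\frac{12}{(d+2)(d+1)d(d-1)}\le\gamma_\infty(d)\le\frac{d}{d+2},\tag{2}$$
which answers the question of [6].

Section II fixes the notation. Section III gives two constructions of path unique subgraphs, and Section IV gives an upper bound on $\gamma(q,d)$. In Section V we derive (1) and (2) and compare with universal hitting sets. Section VI contains numerical values, and Section VII lists what remains open.

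## II. Definitions and Preliminaries

Throughout, $q\ge2$, $d\ge1$, $m=d+1$ and $\Sigma_q=\{0,\dots,q-1\}$. We write $[i,j]$ for an interval of integers. Unless stated otherwise, the constants in $O(\cdot)$ are absolute, and in particular they do not depend on $q$.

**Definition 1** (Labeling capacity [1]). Let $\mathcal A=\{\boldsymbol\alpha_1,\dots,\boldsymbol\alpha_\ell\}\subseteq\Sigma_q^m$. For $\boldsymbol x\in\Sigma_q^n$, the $i$th entry of $L_{\mathcal A}(\boldsymbol x)$ is $j$ if $\boldsymbol\alpha_j$ starts at position $i$ of $\boldsymbol x$, and is $0$ if no label starts there. The *labeling capacity* of $\mathcal A$ is $\limsup_{n\to\infty}\frac1n\log_2|L_{\mathcal A}(\Sigma_q^n)|$.

**Definition 2** (Path unique subgraphs). The *de Bruijn graph* $\mathcal B_{q,d}$ has vertex set $\Sigma_q^d$. Each word of $\Sigma_q^m$ is an edge, directed from its first $d$ symbols to its last $d$ symbols. We write $\mathcal G(\mathcal A)$ for the graph obtained by deleting the edges in $\mathcal A\subseteq\Sigma_q^m$. A graph is *path unique* if no two distinct walks have the same start, the same end and the same length.

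**Theorem 1** ([2, Theorem 1 and Corollary 1]). The set $\mathcal A$ has labeling capacity $\log_2q$ if and only if $\mathcal G(\mathcal A)$ is path unique. Hence $s(q,m)=q^m-\gamma(q,d)$.

**Definition 3.** A set $\mathcal A\subseteq\Sigma_q^m$ is *unavoidable* (a universal hitting set) if every word of length $2m-1$ has a substring in $\mathcal A$. It is *covering* if this holds for every word of length $2m-1$ whose central symbol is nonzero. We denote the least size of an unavoidable set by $\psi(q,m,2m-1)$.

The next lemma combines two mechanisms that appear separately in [2]: unavoidable sets, and long walks with a constant middle part.

**Lemma 1.** If $\mathcal A$ is covering, then $\mathcal G(\mathcal A)$ is path unique.

*Proof.* A walk in $\mathcal G(\mathcal A)$ is a word with no substring in $\mathcal A$. Its end vertices determine its first $d$ and its last $d$ symbols. Any other symbol is the center of a substring of length $2m-1$, so it equals $0$. ∎

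We also use Poisson approximation in the following form.

**Lemma 2** ([7, Theorem 1]). Let $W=\sum_aI_a$ be a finite sum of indicator variables. Suppose that each $a$ has a neighborhood $N_a\ni a$ such that $I_a$ is independent of $(I_b)_{b\notin N_a}$. Then
$$\big|\Pr(W=0)-e^{-\mathbb EW}\big|\le\sum_a\sum_{b\in N_a}\mathbb E I_a\,\mathbb E I_b+\sum_a\sum_{b\in N_a\setminus\{a\}}\mathbb E[I_aI_b].$$

**Notation.** Let $\mu_t:=(1-1/q)\,mq^{-t}$ for $t\ge0$, and put
$$\theta^-:=1+\sum_{t\ge1}\big(1-e^{-\mu_t}\big),\qquad\theta^+:=1+\sum_{t\ge1}\min\{1,\mu_t\}.$$

## III. Constructions of Path Unique Subgraphs of $\mathcal B_{q,d}$

Both constructions start from the *minimizer* rule [8], [9], which marks a sliding window whenever its smallest element enters or leaves it. This rule has density about $2/m$, and it underlies the bounds in [5] and [6]. We improve it by omitting a mark when a nearby mark makes it unnecessary. The first construction is intended for large alphabets, and the second for long labels over any alphabet.

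### A. Large Alphabets

In a word with distinct symbols, the $j$th smallest symbol is said to have *rank* $j$.

**Construction 1.** Let $m\ge4$. The set $\mathcal A^1\subseteq\Sigma_q^m$ contains all words with a repeated symbol. It contains a word with distinct symbols if and only if this word or its reversal satisfies one of the following conditions.

I) The first symbol has rank $1$, and the second does not have rank $2$.

II) The first three symbols have ranks $(1,2,3)$ or $(2,1,3)$.

**Lemma 3.** We have
$$\frac{|\mathcal A^1|}{q^m}\le\frac2{m+1}+\frac{12}{(m+1)m(m-1)(m-2)}+\frac1q\binom m2.$$

*Proof.* The last term bounds the fraction of words with a repeated symbol. Among the other words, Condition I holds for a fraction $\frac1m-\frac1{m(m-1)}$ and Condition II for a fraction $\frac2{m(m-1)(m-2)}$. Twice the sum of these fractions equals the sum of the first two terms in the lemma. ∎

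**Theorem 2.** The set $\mathcal A^1$ is unavoidable. In particular, for $d\ge3$,
$$\frac{\gamma(q,d)}{q^{d+1}}\ge\frac d{d+2}-\frac{12}{(d+2)(d+1)d(d-1)}-\frac1q\binom{d+1}2.$$

*Proof.* Suppose that $(x_{-d},\dots,x_d)$ has no substring in $\mathcal A^1$. Then any $m$ consecutive symbols are distinct. Let $x_a$ be a smallest symbol. By symmetry we may assume $a\le0$. In $\boldsymbol w=(x_a,\dots,x_{a+d})$, Conditions I and II force $x_{a+1}$ to have rank $2$ and $x_{a+2}$ not to have rank $3$.

Let $a<0$, and consider $\boldsymbol w'=(x_{a+1},\dots,x_{a+m})$. Its smallest symbol is the first or the last one. If it is the first, then $x_{a+2}$ has rank $2$ in $\boldsymbol w'$ by Condition I, and hence rank $3$ in $\boldsymbol w$. If it is the last, then $x_{a+d}$ has rank $2$ in $\boldsymbol w'$, and hence $x_{a+d}<x_{a+1}$. Both conclusions contradict what we know about $\boldsymbol w$.

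Now let $a=0$. Then $x_{-1}$ also has rank $2$ in $(x_{-d},\dots,x_0)$, and by symmetry we may assume $x_{-1}<x_1$. The word $(x_{-1},\dots,x_{d-1})$ then begins with ranks $(2,1,3)$, a contradiction.

The bound on $\gamma(q,d)$ follows from Lemmas 1 and 3. ∎

### B. Long Labels

In this subsection $m$ exceeds a sufficiently large absolute constant, and
$$k=\lceil5\log_2m\rceil,\qquad\tau=k^3/m,\qquad K=\lceil m^{1/4}\rceil,\qquad D=4kK.$$
Let $\boldsymbol x=(x_i)_{i\in\mathbb Z}$ be a sequence over $\Sigma_q$. The *window at time $i$* is $(x_i,\dots,x_{i+m-1})$. The *depth* of a position $a$ at time $i$ is $\min\{a-i,\,i+m-a\}$. It may be negative, and it changes by at most one per time step.

**Anchors.** The *value* of a position $a$ is $v(a)=\sum_{j=1}^kx_{a+j-1}q^{-j}$. We call $a$ an *anchor* if $x_{a-1}\ne0$ and $v(a)<\tau$. Asking for such a transition is a common way to keep small words from clustering; see [10]. For an anchor $a$, let $z(a)\in[0,k]$ be the number of leading zeros of $(x_a,\dots,x_{a+k-1})$, and define its *delay* by
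$$\delta(a)=4k\big(1+\lfloor Kv(a)/\tau\rfloor\big)\in[4k,D].$$
Of two anchors, the one with the smaller value is *better*. If the values agree, the left one is better.

**Leaders.** At a given time, an anchor $a$ is

- *visible* if its depth is at least $k$,
- *marginal* if its depth lies in $[k,3D]$,
- *active* if its depth is at least $\delta(a)$.

The best active anchor is the *leader*.

**Events.** An anchor $a$ has depth exactly $\delta(a)$ at two times, which we call its *events*. Each event has a *grace interval*:

- the *entry* $i=a-m+\delta(a)$ has the grace interval $[a-m,\,i-1]$;
- the *exit* $i=a-\delta(a)$ has the grace interval $[i+1,\,a+z(a)]$.

Every time in a grace interval is within $D+k$ of the event, and $a$ is inactive at that time.

**Excused events.** Suppose that $i$ is an event of the leader $a$ at time $i$. Let $b$ be the best anchor other than $a$ that is visible at time $i$. The event is *excused by $b$* if $b$ exists and

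- $b$ is worse than $a$,
- $b$ has depth at least $3k$ at time $i$, and
- an event of $b$ lies in the grace interval of $i$.

**Construction 2.** A time $i$ is *selected* if one of the following conditions holds.

I) At time $i$ there is no active anchor, or there are at least three marginal anchors.

II) The time $i$ is an event of the leader at time $i$, and it is not excused.

These conditions involve only visible anchors. They therefore depend only on the word in the window at time $i$. Let $\mathcal A^2\subseteq\Sigma_q^m$ be the set of words for which one of them holds.

The idea is as follows. In a sequence of period $m$, the best anchor normally causes two selected times per period. If the second best anchor has an event while the best one is inactive, that event replaces one of the two. The two grace intervals overlap modulo $m$ in $z(a)+1$ times, and an event in the overlap replaces both. This saving produces the term $\log_qm$, because the best anchor starts a longest run of zeros. Worse anchors are given longer delays so that they are visible when they are needed.

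**Lemma 4.** We have
$$\frac{|\mathcal A^2|}{q^m}\le\frac2m-\frac{2\theta^-}{m^2}+O\big(m^{-11/5}\big).$$

*Proof.* Put $\varepsilon=k^{12}m^{-1/4}$, so that $\varepsilon=O(m^{-1/5})$ and $(D\tau)^3=O(\varepsilon/m^2)$. Let $\boldsymbol x$ be the $m$-periodic extension of a uniformly random word of length $m$. We count positions and times modulo $m$, and write $\|c\|$ for the distance from $c$ to the nearest multiple of $m$. At time $i$, at most one copy of an anchor $c$ has positive depth, and this depth is $\|c-i\|$.

Every window is uniformly distributed. If $H$ denotes the number of times that satisfy Condition II, then
$$\frac{|\mathcal A^2|}{q^m}\le\Pr(\text{Condition I holds at time }0)+\frac{\mathbb EH}{m}.\tag{3}$$

Whether $a$ is an anchor, and with which value, depends only on $x_{a-1},\dots,x_{a+k-1}$. Positions at distance greater than $k$ thus depend on disjoint sets of symbols. For arbitrary distinct positions we have
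$$\Pr(a_1,\dots,a_j\text{ are anchors})\le(2\tau)^j.\tag{4}$$
To see this, let $\ell\le k$ be the least integer with $q^{-\ell}\le\tau$. An anchor $a$ satisfies $x_a=\dots=x_{a+\ell-2}=0$ and $x_{a+\ell-1}<\tau q^\ell$. This has probability at most $\lceil\tau q^\ell\rceil q^{-\ell}\le2\tau$, and it prevents $a+1,\dots,a+\ell-1$ from being anchors. Distinct anchors therefore impose this requirement on disjoint blocks, which proves (4).

By (4), there are three marginal anchors at time $0$ with probability $O((D\tau)^3)$. There are also at least $m/(2k)$ positions of depth at least $D$ whose mutual distances exceed $k$. Independently, each of them is an anchor with probability at least $\tau/2$. So there is no active anchor with probability at most $e^{-k^2/4}\le m^{-3}$. The first term on the right of (3) is thus $O(\varepsilon/m^2)$.

To bound $H$, we introduce the following quantities.

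- $\mathcal E$ is the event that two distinct positions have the same value.
- $X$ is the number of ordered triples of distinct anchors with mutual distances at most $4D$.
- $Y$ is the number of pairs of anchors $(a,b)$ such that $\delta(b)>\delta(a)$, $b\equiv a+r\pm\delta(b)$ for some $r\in[0,z(a)]$, and every anchor at distance greater than $k$ from both $a$ and $b$ has value greater than $v(b)$.
- $Z$ is the number of pairs of anchors $(a,b)$ such that $\delta(b)=\delta(a)$ and $b\equiv a+r\pm\delta(b)$ for some $r$ with $|r|<3k$.

**Claim 1.** We have $H\le2-Y+Z+(2D+2)X+(m+1)\mathbf 1_{\mathcal E}$.

*Proof of Claim 1.* A pair counted by $Y$ either extends to a triple counted by $X$, or consists of the two anchors of strictly smallest values. Hence $Y\le1+X$. Since $H\le m$, the claim holds on $\mathcal E$. It is also clear if there is no anchor.

In the remaining case, shift the best anchor to position $0$, and write $\delta=\delta(0)$ and $z=z(0)$. This anchor is the leader whenever $\|i\|\ge\delta$. So Condition II can hold only at the times in $[-\delta,\delta]$. This gives $H\le2D+1$, which proves the claim if $X\ge1$. If there is only one anchor, then $H\le2$ and $Y=0$.

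Now assume $X=0$, and let $b$ be the second best anchor. Then $Y\le1$, and only the pair $(0,b)$ can be counted by $Y$. If $\|b\|\ge2D$, then $b$ is the leader throughout the open interval $(-\delta,\delta)$. If $\|b\|<2D$, then every further anchor $c$ has $\|c\|\ge2D$, so it has no event in this interval. In both cases, Condition II can hold in $(-\delta,\delta)$ only at an event of $b$.

The events of $b$ are at distance $2\delta(b)\ge2\delta$, so at most one of them lies in $(-\delta,\delta)$. If none does, then $H\le2$ and $Y=0$. Otherwise, call this event $r$.

The best anchor exits at time $-\delta$, with grace interval $[-\delta+1,z]$. Its next copy enters at time $\delta$, with grace interval $[0,\delta-1]$. At time $i=\pm\delta$, the copy of $b$ that has the event $r$ has depth at least $\delta(b)-|r-i|$. Therefore $i$ is excused whenever $r$ lies in its grace interval and $|r-i|\le\delta(b)-3k$.

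Suppose that $\delta(b)>\delta$. Then $\delta(b)\ge\delta+4k$, so the inequality $|r-i|\le\delta(b)-3k$ holds throughout the grace interval of $i$. At least one of the times $\pm\delta$ is thus excused, and $H\le2$. If $Y=1$, then $r\in[0,z]$, both times are excused, and $H\le1$.

Suppose that $\delta(b)=\delta$, so that $Y=0$. If $|r|\ge3k$, then the time $\pm\delta$ with the same sign as $r$ is excused, and $H\le2$. If $|r|<3k$, then $Z\ge1$ and $H\le3$. ∎

Two given positions have the same value with probability $q^{-k}$, because for $k\le m/2$ the $k$ equations between their symbols form no cycle. Hence $\Pr(\mathcal E)\le m^2q^{-k}\le m^{-3}$. By (4),
$$(2D+2)\,\mathbb EX=O(mD^3\tau^3)=O(\varepsilon/m).$$
A given position is an anchor of a given delay with probability at most $\tau/K+q^{-k}\le2\tau/K$. The two positions of a pair counted by $Z$ are at distance greater than $k$. Consequently,
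$$\mathbb EZ\le m\cdot K\cdot12k\cdot(2\tau/K)^2=O(\varepsilon/m).$$

**Claim 2.** We have $\mathbb EY\ge\frac2m\big(\theta^--O(\varepsilon)\big)$.

*Proof of Claim 2.* Put $\eta=\mu_0q^{-k}\le m^{-4}$. Let $v,v'$ range over the multiples of $q^{-k}$ in $[0,\tau)$, and regard $z$ and $\delta$ as functions of the value. A given position is an anchor of value $v$ with probability $\eta/m$. Let $F(v')$ be the probability that no anchor has value at most $v'$.

Fix $a$, $v$ and $v'$ with $\delta(v')>\delta(v)$. There are $2(z(v)+1)$ choices for $b$, all at distance greater than $k$ from $a$. The last requirement in the definition of $Y$ is independent of the symbols that determine $a$ and $b$, and it holds with probability at least $F(v')$. Thus
$$\mathbb EY\ge\frac2m\sum_{\delta(v)<\delta(v')}\eta^2\,(z(v)+1)\,F(v').$$

The number of anchors of value at most $v'$ has mean $\mu_0v'+\eta$. By Lemma 2 and (4),
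$$F(v')=e^{-\mu_0v'-\eta}+O(mk\tau^2).$$
The weights $\eta^2(z(v)+1)$ sum to $O(k^7)$ over all pairs $(v,v')$, and to $O(k^7/K)$ over the pairs of equal delay. Up to an error $O(\varepsilon)$, the sum above therefore equals
$$\sum_{v\le v'<\tau}\eta^2\,(z(v)+1)\,e^{-\mu_0v'-\eta}.$$

Since $\mu_0\tau\ge k^3/2$, we may extend this sum to all multiples $v\le v'$ of $q^{-k}$ with $0\le v<1$, at a cost of $O(m^{-3})$. Now $z(v)+1$ is the number of $t\in[0,k]$ with $v<q^{-t}$. Writing $v=nq^{-k}$ and $v'=n'q^{-k}$, we obtain
$$\sum_{t=0}^k\ \sum_{0\le n<q^{k-t}}\ \sum_{n'\ge n}\eta^2e^{-\eta(n'+1)}=\frac{\eta^2e^{-\eta}}{(1-e^{-\eta})^2}\sum_{t=0}^k\big(1-e^{-\mu_t}\big)=\theta^-+O(m^{-3}).$$
This proves the claim. ∎

Together, these estimates give $\mathbb EH\le2-2\theta^-/m+O(\varepsilon/m)$. The lemma follows from (3). ∎

**Theorem 3.** The set $\mathcal A^2$ is covering. In particular,
$$\frac{\gamma(q,d)}{q^{d+1}}\ge1-\frac2m+\frac{2\theta^-}{m^2}-O\big(m^{-11/5}\big).$$

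*Proof.* Let $\boldsymbol x$ be any sequence, and let $x_j\ne0$. We must show that some time in $I=[j-d,j]$ is selected. Suppose that none is. Then every time in $I$ has a leader. Let $a$ be the best anchor that is active at some time in $I$.

If $j<a$, then $I$ begins no later than $a-m$, so it contains the entry of $a$ and its grace interval. If $j\ge a$, then $j\ge a+z(a)$ because $x_j\ne0$, so $I$ contains the exit of $a$ and its grace interval. In either case, call this event $i$ and its grace interval $J$.

The anchor $a$ is the leader at time $i$, and $i$ is not selected. So $i$ is excused by an anchor $b$ that is worse than $a$ and has an event $r\in J$.

**Claim 3.** Some anchor $c\notin\{a,b\}$ has depth in $[3k,\,2D+k]$ at time $r$.

*Proof of Claim 3.* At time $r$, the anchor $b$ is active and $a$ is not. Suppose first that $b$ is not the leader at time $r$, and let $c$ be the leader. Its depth at time $r$ is at least $4k$. Since $c\neq a$ and $c$ is better than $b$, it is not visible at time $i$. Its depth at time $r$ is therefore less than $k+|r-i|\le D+2k$.

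Suppose now that $b$ is the leader at time $r$. Since $r\in I$ is not selected, it is excused by an anchor $c$. This anchor is worse than $b$, so $c\ne a$. Its depth at time $r$ is at least $3k$. It has an event within $D+k$ of $r$, so this depth is at most $2D+k$. ∎

Put $r^*=\max\{r,\,a-m+k\}$ if $i$ is the entry of $a$, and $r^*=\min\{r,\,a-k\}$ if $i$ is the exit. Then $r^*\in J$ and $|r^*-r|\le2k$, and $a$ has depth in $[k,D]$ at time $r^*$. Both $b$ and $c$ have depth in $[3k,2D+k]$ at time $r$, and hence in $[k,3D]$ at time $r^*$. So $a$, $b$ and $c$ are marginal at time $r^*\in I$. This time is selected by Condition I, a contradiction.

The bound on $\gamma(q,d)$ follows from Lemmas 1 and 4. ∎

## IV. An Upper Bound on $\gamma(q,d)$

Kille et al. [11] bound the density of sampling schemes by counting marked windows along closed walks of the de Bruijn graph. Their argument needs a bound on the distance between consecutive marks, which path uniqueness does not provide. We show instead that in a path unique graph only few closed walks use fewer than two deleted edges. The bound of [6] uses closed walks of length $m$, whereas we use longer ones.

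**Lemma 5.** If $\mathcal G(\mathcal A)$ is path unique, then at most $|\mathcal A|/(q-1)$ of its vertices lie on cycles.

*Proof.* Let $\mathcal C$ be the set of these vertices. Let $\mathcal R\supseteq\mathcal C$ be the set of vertices that can be reached from $\mathcal C$ in $\mathcal G(\mathcal A)$. For each $\boldsymbol v\in\mathcal C$, fix a cycle $C_{\boldsymbol v}$ that starts at $\boldsymbol v$.

Consider an edge of $\mathcal G(\mathcal A)$ from $\mathcal R$ to a vertex $\boldsymbol v\in\mathcal C$. It is the last edge of a walk $P$ that starts at some $\boldsymbol u\in\mathcal C$. We can traverse $C_{\boldsymbol u}$ exactly $|C_{\boldsymbol v}|$ times and then follow $P$. We can also follow $P$ and then traverse $C_{\boldsymbol v}$ exactly $|C_{\boldsymbol u}|$ times. These two walks have the same ends and the same length, so they coincide. The given edge is thus the last edge of $C_{\boldsymbol v}$.

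Hence each vertex of $\mathcal C$ receives at most one edge from $\mathcal R$. At least $q|\mathcal R|-|\mathcal A|$ edges of $\mathcal G(\mathcal A)$ start in $\mathcal R$, and all of them end in $\mathcal R$. It follows that $q|\mathcal R|-|\mathcal A|\le q(|\mathcal R|-|\mathcal C|)+|\mathcal C|$, as required. ∎

**Theorem 4.** For every integer $t\ge0$,
$$\gamma(q,d)\le q^m-\frac{2q^{m+t}}{(m+t)(q^t+1)+\frac2{q-1}}.$$

*Proof.* Let $\mathcal G(\mathcal A)$ be path unique, and put $L=m+t$. The closed walks of length $L$ in $\mathcal B_{q,d}$, with a distinguished starting point, correspond to the words of $\Sigma_q^L$ read cyclically. For such a word $\boldsymbol w$, let $h(\boldsymbol w)$ be the number of steps that use an edge of $\mathcal A$. A given edge is the $i$th step of exactly $q^t$ closed walks, so
$$\sum_{\boldsymbol w}h(\boldsymbol w)=Lq^t|\mathcal A|.\tag{5}$$

Let $N_j$ be the number of words with $h(\boldsymbol w)=j$. By path uniqueness, a closed walk with $h=0$ is determined by its starting vertex. Lemma 5 then gives $N_0\le|\mathcal A|/(q-1)$.

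A closed walk with $h=1$ is determined by its deleted edge and the index of that step. Indeed, the other $L-1$ steps form a walk in $\mathcal G(\mathcal A)$ with prescribed ends. Hence $N_1\le L|\mathcal A|$. We conclude that
$$Lq^t|\mathcal A|\ge2q^L-2N_0-N_1\ge2q^L-\Big(L+\frac2{q-1}\Big)|\mathcal A|,$$
and solving for $|\mathcal A|$ completes the proof. ∎

## V. Asymptotics and Connections to Universal Hitting Sets

### A. Long Labels

We can now prove the main result.

**Theorem 5.** Uniformly in $q\ge2$, as $m\to\infty$,
$$\theta^--O\big(m^{-1/5}\big)\le\frac{2q^m}{s(q,m)}-m\le\theta^++O\Big(\frac{\ln m}{m}\Big).$$
Moreover, $\log_qm-\frac15\le\theta^-\le\theta^+\le\log_qm+\frac32$. In particular, (1) holds, and
$$\frac{\gamma(q,d)}{q^{d+1}}=1-\frac2m+\frac{2\log_qm}{m^2}+O\Big(\frac1{m^2}\Big).$$

*Proof.* The first inequality follows from Theorem 3 and the estimate $1/(1-y)\ge1+y$ for $y<1$.

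For every $T\ge1$ we have $\sum_{t\ge T}\mu_t=mq^{-T}$, and hence $\theta^+\le T+mq^{-T}$. Equality holds for the least $T\ge1$ with $\mu_T\le1$. This $T$ satisfies $T=O(\ln m)$ and $q^{-T}\le2/m$. Theorem 4 with $t=T$ gives
$$\frac{2q^m}{s(q,m)}\le m+T+mq^{-T}+q^{-T}\Big(T+\frac2{q-1}\Big)=m+\theta^++O\Big(\frac{\ln m}m\Big).$$

Next take $T=\lceil\log_qm\rceil$ and $y=T-\log_qm\in[0,1)$. By convexity, $\theta^+-\log_qm\le y+q^{-y}\le1+1/q\le 3/2$. The inequality $\theta^-\le\theta^+$ holds term by term.

Finally, let $\xi$ be an exponential random variable of mean $1$, so that $\mathbb E\ln\xi=-0.577\ldots$. Then
$$\theta^-=1+\mathbb E\,\big|\{t\ge1:\xi\le\mu_t\}\big|\ge\mathbb E\log_q\frac{\mu_0}{\xi}=\log_qm+\frac{\ln(1-1/q)+0.577\ldots}{\ln q}.$$
The last fraction is positive for $q\ge3$ and exceeds $-1/5$ for $q=2$. ∎

### B. Large Alphabets

The limit $\gamma_\infty(d)$ exists (see [6]). The proof below applies equally to the lower and upper limits.

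**Theorem 6.** We have $\gamma_\infty(d)\le d/(d+2)$ for every $d\ge1$, and (2) holds for $d\ge3$. If $d+2$ is prime, then $\gamma_\infty(d)<d/(d+2)$.

*Proof.* For the first two statements, let $q\to\infty$ in Theorem 4 with $t=1$ and in Theorem 2.

Now let $L=d+2$ be prime. Suppose that $|\mathcal A|/q^m\to2/L$ for path unique graphs $\mathcal G(\mathcal A)$ with $q\to\infty$. In the rest of the proof, constants may depend on $d$. We use the notation from the proof of Theorem 4, with $t=1$. By (5), the mean of $h$ tends to $2$, while $(N_0+N_1)/q^L=O(1/q)$. So the fraction of words with $h\ne2$ tends to $0$.

By Ramsey's theorem, there is an $R$ such that every coloring of the $m$-subsets of an $R$-set with $2^{m!}$ colors has a monochromatic $L$-subset. For large $q$, averaging gives an $R$-subset of $\Sigma_q$ over which every word of length $L$ with distinct symbols has $h=2$. Color each of its $m$-subsets by the set of rank patterns of those orderings that lie in $\mathcal A$.

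Take a monochromatic $L$-subset, and let $N$ be the number of patterns in its color. Summing $h$ over the $L!$ orderings of this subset gives $2\cdot L!=L^2N$. So $L$ divides $2(L-1)!$, which is impossible for an odd prime. ∎

The lower bound in (2) exceeds the bound $(d-1)/(d+1)$ of [6] by $\frac{2(d-3)}{(d+1)d(d-1)}=(2+o(1))d^{-2}$.

### C. Connections to Universal Hitting Sets

For fixed $d$ and $q\to\infty$, Cao, Wei and Zhang [6] showed that restricting to unavoidable sets costs only $o(q^{d+1})$ edges. For fixed $q$, the restriction is visible in the second-order term.

**Corollary 1.** Uniformly in $q\ge2$, as $m\to\infty$,
$$\psi(q,m,2m-1)=\frac{2q^m}{m+1-O(m^{-1/5})}.$$
Hence, for fixed $q$,
$$\psi(q,m,2m-1)-s(q,m)=(2+o(1))\,\frac{q^m\log_qm}{m^2}.$$

*Proof.* The lower bound on $\psi$ is the argument of [11]. If $\mathcal A$ is unavoidable, then every closed walk of length $m+1$ has $h\ge2$. So (5) gives $|\mathcal A|\ge2q^m/(m+1)$.

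For the upper bound, replace $z(a)$ by $0$ throughout Construction 2. The proof of Theorem 3 then no longer needs $x_j\ne0$, so the resulting set is unavoidable. In Claim 2 only the term $t=0$ remains, and Lemma 4 holds with $1$ in place of $\theta^-$.

The second statement follows from the first and Theorem 5. ∎

## VI. Numerical Comparisons

Table I compares Theorem 4 with the upper bound of [2] and with the largest graphs found there by computer search. Construction 2 needs very large $m$ and is not included.

**Table I.** Lower bounds (LB) and upper bounds (UB) on $\gamma(q,d)$.

| $q$ | $d$ | LB, search [2] | UB, Thm. 4 | $t$ | UB [2] |
|---|---|---|---|---|---|
| 2 | 5 | 50 | 51 | 3 | 54 |
| 2 | 7 | 210 | 215 | 3 | 228 |
| 2 | 9 | 864 | 886 | 3 | 934 |
| 3 | 4 | 174 | 181 | 2 | 197 |
| 3 | 6 | 1712 | 1754 | 2 | 1900 |
| 4 | 3 | 164 | 176 | 1 | 192 |
| 4 | 5 | 2969 | 3136 | 2 | 3456 |

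Table II compares Theorem 6 with the bounds of [6]. For a few small $d$, better lower bounds come from enlarging the alphabet of a computer-found unavoidable set, as described in [6]. The sets in [2] give $46/81$ for $d=3$ and $45/64$ for $d=5$.

**Table II.** Bounds on $\gamma_\infty(d)$, rounded to three decimals.

| $d$ | LB [6] | LB, Thm. 6 | UB, Thm. 6 | UB [6] |
|---|---|---|---|---|
| 2 | 0.448 | – | 0.500 | 0.556 |
| 4 | 0.600 | 0.633 | 0.667 | 0.763 |
| 6 | 0.714 | 0.743 | 0.750 | 0.839 |
| 10 | 0.818 | 0.832 | 0.833 | 0.902 |

## VII. Conclusion

We determined the first two terms of the minimum number of labels that achieve the full labeling capacity, uniformly over all alphabets. We also determined the large-alphabet limit $\gamma_\infty(d)$ up to an error $O(d^{-4})$.

The bounded term in the denominator of $s(q,m)$ is not determined in general. Up to $o(1)$, Theorem 5 places $2q^m/s(q,m)-m$ between $\theta^-$ and $\theta^+$. These agree asymptotically when $q/m\to\infty$, but for fixed $q$ a constant gap remains. The exact values of $\gamma(q,d)$ and $\gamma_\infty(d)$ also remain open in general. By Theorem 6, the natural candidate $\gamma_\infty(d)=d/(d+2)$ fails for infinitely many $d$, and we do not know whether it holds for any $d$.
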